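\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title[Pacemakers with nonlocal coupling]{Existence, Uniqueness and Frequency of Target Patterns in a Plane of Nonlocally Coupled Oscillators}
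\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the nonlocal eikonal equation of Jaramillo and Venkataramani with a weak inhomogeneity that is only assumed to vanish at infinity. We show that its solutions have a least frequency, and that a target pattern of small frequency exists exactly when this least frequency is positive. The pattern is then unique, and its frequency lies between the binding energies of two explicit Schr\"odinger operators. For localized inhomogeneities we expand the frequency to all orders when the mass is negative or zero, and we construct the conjectured contact defects and sinks when it is positive. For slowly decaying inhomogeneities we obtain power laws. An example shows that uniqueness fails if the inhomogeneity is not weak.

The proofs rest on two facts. First, an exact change of variables turns the equation into a Schr\"odinger equation whose potential has a correction that is cubic in the phase gradient. Second, although the kernels may change sign, the linearized equation has positive adjoint solutions, and hence a comparison principle.
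\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In an extended medium whose local kinetics has a stable limit cycle, a small patch that oscillates at a different rate can take control of its surroundings. It acts as a \emph{pacemaker} and emits the concentric waves known as a \emph{target pattern}. When the coupling is diffusive, slow modulations of the phase obey the viscous eikonal equation $\phi_t=\Delta\phi-|\nabla\phi|^2$ \cite{Kur,DSSS}. Koll\'ar and Scheel \cite{KS} constructed the patterns that small radial inhomogeneities produce in reaction-diffusion systems.

For oscillators that interact at a distance, Jaramillo and Venkataramani \cite{JV}, following the one dimensional study \cite{JS}, proposed the model
\begin{equation}\label{e:model}
\phi_t=\cL\ast\phi-|\cJ\ast\nabla\phi|^2+\eps g(x),\qquad x\in\R^2 .
\end{equation}
Their main theorem concerns $g\in L^2_\sigma(\R^2)$, $\sigma>1$, with negative mass $M=\frac1{2\pi}\int g$. For small $\eps>0$ it gives a branch of target patterns with frequency $C(\eps)\exp(2/(\eps M))$, where the prefactor is left undetermined. They conjectured that positive mass leads to contact defects and sinks, and they predicted a frequency of the form $\exp(-c/\eps^2)$ for zero mass. Later, Jaramillo \cite{J} asked how slowly $g$ may decay. She treated the local equation with radial $g$ of one sign and of order $|x|^{-m}$, $1<m\le2$.

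With local coupling, the Hopf-Cole transform reduces these questions to the weak coupling problem for Schr\"odinger operators. That problem was solved for localized potentials by Simon \cite{Si}, and his results were recently extended by Behrndt, Siegl and Weber \cite{BSW}. For local viscous Hamilton-Jacobi equations there is also a theory of the extremal ergodic constant \cite{BM,CI}, with versions for nonlocal diffusions that obey a maximum principle \cite{BC,BT}. These tools do not apply directly to \eqref{e:model}. There the nonlinearity is nonlocal, and no sign is imposed on the kernels.

In this paper we determine when a weak inhomogeneity is a pacemaker for \eqref{e:model}, without any assumption on its rate of decay, its mass or its symmetry. We keep the assumptions of \cite{JV} on the kernels, in the form in which they are used there.

\begin{Hypothesis}\label{h:L}
The symbol $L(k)$ of $\cL$ is real and radial. The kernel is exponentially localized, in the sense that $L$ extends to a bounded analytic function on a tube $|\mathrm{Im}\,k|<\eta_0$. For real $k$, we have $L(k)=-|k|^2+\rmO(|k|^4)$ near the origin, $L$ has no other zero, and $|L|$ is bounded away from zero at infinity.
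\end{Hypothesis}

\begin{Hypothesis}\label{h:J}
The kernel $\cJ$ is radial, $\int\cJ=1$, and $\rme^{\eta_0|x|}D^j\cJ\in L^2(\R^2)$ for $j=0,1,2$.
\end{Hypothesis}

These hypotheses are in force throughout. We use the following {\bf notation}.
\begin{itemize}
\item We write $\jp{x}=(1+|x|^2)^{1/2}$ and $\hat x=x/|x|$. The space $L^2_\sigma$ consists of those $g$ with $\jp{x}^\sigma g\in L^2$. The Euler constant is $\gamma_e$, and $K_0,K_1$ are the modified Bessel functions.
\item We set $\|g\|_{\ul}=\sup_x\|g\|_{L^2(B_1(x))}$. We say that $g$ \emph{vanishes at infinity} if $\|g\|_{L^2(B_1(x))}\to0$ as $|x|\to\infty$.
\item $\cK$ is the kernel with symbol $-|k|^2\widehat{\cJ}(k)/L(k)$, and
\[
U=\cK\ast g,\qquad V=\eps U,\qquad \nu=\|V\|_\infty .
\]
\item For a potential $W$ that tends to zero at infinity, $\Lambda(W)=-\inf\operatorname{spec}(-\Delta+W)\ge0$.
\end{itemize}

A \emph{solution with frequency $\omega$} is a solution $\phi(x)-\omega t$ of \eqref{e:model} such that $\phi\in L^2_{-N}$ for some $N$ and the averaged phase $w=\cJ\ast\phi$ has bounded gradient. Since $\cL$ has order zero, $\phi$ is no smoother than $g$, so we state our results for $w$. By Lemma \ref{l:normal}, $w$ determines $\phi$ and $\|\phi-w\|_{\ul}<\infty$. Moreover, $\phi-w$ vanishes at infinity whenever $|\nabla w|^2\to\omega$. A \emph{target pattern} is a solution with $\omega>0$ and $w(x)/|x|\to\sqrt\omega$ as $|x|\to\infty$.

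\begin{Theorem}\label{t:main}
There are positive constants $\eps_0,\omega_0,C$, depending only on $\cL$ and $\cJ$, such that the following holds whenever $g$ vanishes at infinity and $\|\eps g\|_{\ul}\le\eps_0$.
\begin{enumerate}
\item The frequencies of solutions of \eqref{e:model} have a least element $\omega_*\in[0,\omega_0)$.
\item A target pattern with frequency at most $\omega_0$ exists if and only if $\omega_*>0$. Its frequency is then $\omega_*$. Up to an additive constant, it is the only solution with frequency $\omega_*$. It is also the only solution with frequency in $(0,\omega_0]$ for which $w$ is bounded below.
\item With $\theta=C\sqrt\nu\le1/2$,
\begin{equation}\label{e:sandwich}
\Lambda\Big(\frac{V}{1+\theta}\Big)\le\omega_*\le\Lambda\Big(\frac{V}{1-\theta}\Big).
\end{equation}
\item If $\eps\cJ\ast g\not\equiv0$, then at least one of $\eps g$ and $-\eps g$ generates a target pattern.
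\end{enumerate}
\end{Theorem}

The next theorem describes the far field. It applies to every $g\in L^2_\sigma$, $\sigma>0$, with $m=\sigma$.

\begin{Theorem}\label{t:far}
In the setting of Theorem \ref{t:main}, suppose that $\|g\|_{L^2(B_1(x))}=\rmO(|x|^{-m})$ for some $m>0$. Then, as $|x|\to\infty$:
\begin{enumerate}
\item If $\omega_*=\lambda^2$ with $\lambda>0$, the target pattern satisfies $\nabla w-\lambda\hat x\to0$. If moreover $m>1$, then $w=-\log K_0(\lambda|x|)+\rmO(1)$.
\item If $m>1$, then for every $\lambda>0$ with $\omega_*<\lambda^2\le\omega_0$ there is a \emph{sink}. This is a solution with frequency $\lambda^2$ such that $w=-\lambda|x|+\frac12\log|x|+\rmO(1)$ and $\nabla w+\lambda\hat x\to0$.
\end{enumerate}
\end{Theorem}

Our third theorem gives the frequency. The sign of the perturbation is absorbed into $g$.

\begin{Theorem}\label{t:freq}
Fix $g\in L^2_{\mathrm{loc}}$, $g\not\equiv0$, and let $\eps\downarrow0$.
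\begin{enumerate}
\item Suppose $g\in L^2_\sigma$, $\sigma>1$, and $M\le0$. Then $\omega_*>0$ for small $\eps$, and there are numbers $a_j$ such that, for every $n$,
\[
\omega_*=4\rme^{-2\gamma_e}\rme^{-2/a},\qquad a=\sum_{j=1}^na_j\eps^j+\rmO(\eps^{n+1}).
\]
Here $a_1=-M$ and $a_2=-\frac1{4\pi^2}\iint\log|x-y|\,U(x)U(y)\,dx\,dy$. In particular,
\begin{align*}
\omega_*&=4\,\rme^{-2\gamma_e+2a_2/M^2}\exp\Big(\frac2{\eps M}\Big)\big(1+\rmO(\eps)\big)&&\text{if }M<0,\\
\omega_*&=\exp\Big(-\frac2{a_2\eps^2}+\frac{c_1}\eps+c_0+\rmO(\eps)\Big)&&\text{if }M=0,
\end{align*}
for some constants $c_0,c_1$. In the second case $a_2>0$.
\item Suppose $g\in L^2_\sigma$, $\sigma>1$, and $M>0$. Then $\omega_*=0$ for small $\eps$. Every solution with frequency zero is a \emph{contact defect}: $\nabla w\to0$, and $w+\log\log|x|$ has a finite limit at infinity.
\item If $g=-(c+\rmo(1))|x|^{-2}$ at infinity, with $c>0$, then $\log\omega_*\sim-\pi/\sqrt{c\eps}$.
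\item If $g=|x|^{-m}(g_\infty(\hat x)+\rmo(1))$ at infinity, with $0<m<2$ and $g_\infty$ continuous and somewhere negative, then
\[
\omega_*\sim\Lambda_\infty\,\eps^{2/(2-m)},\qquad\Lambda_\infty=\Lambda\big(|x|^{-m}g_\infty(\hat x)\big)>0 .
\]
\end{enumerate}
\end{Theorem}

The smallness of $\eps g$ cannot be removed from Theorem \ref{t:main}.

\begin{Proposition}\label{p:large}
Let $\cL=\Delta(1-\Delta)^{-1}$ and $\cJ=(1-\Delta)^{-3}$. For any $0<\lambda_1<\lambda_2$ there is a smooth radial $g=\rmO(|x|^{-3})$ for which \eqref{e:model}, with $\eps=1$, has target patterns with both frequencies $\lambda_1^2$ and $\lambda_2^2$.
\end{Proposition}

\begin{Remark}
The remainder $\rmO(1)$ in Theorem \ref{t:far}(1) is optimal. Translating $g$ by $y$ translates the unique target pattern, and $w(x-y)-w(x)=-\lambda\hat x\cdot y+\rmo(1)$. So the decay of this remainder, asserted in \cite[Theorem 1]{JV}, cannot hold for general nonradial $g$. Our proofs do not rely on that theorem.
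\end{Remark}

\begin{Remark}
Theorems \ref{t:far}(1) and \ref{t:freq}(4) answer the question of \cite{J} for \eqref{e:model}: every exponent $m>0$ is allowed. The simulations of the local equation in \cite{J} had suggested a threshold at $m=1$. For $1<m<2$ the frequency is described there as small beyond all orders. Lemma \ref{l:slow} shows that it follows a power law in the local case as well.
\end{Remark}

Section \ref{s:local} collects what we need about local coupling. Section \ref{s:operators} reduces \eqref{e:model} to an equation with a single kernel and proves a comparison principle. The results above are proved in Section \ref{s:nonlocal} and discussed in Section \ref{s:discuss}. Appendix \ref{s:app} contains the proofs of four auxiliary statements.

\section{Target patterns with local coupling}\label{s:local}

A function $u$ solves $\Delta u-|\nabla u|^2+W+\omega=0$ exactly when $\Psi=\rme^{-u}$ solves $\Delta\Psi=(W+\omega)\Psi$. We record three facts about the linear equation.

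\begin{Lemma}\label{l:harnack}
If $\Psi>0$ and $\Delta\Psi+b\cdot\nabla\Psi=q\Psi$ in $B_R(x)$, then
\[
|\nabla\log\Psi(x)|\le C\big(R^{-1}+\sup|b|+\sup|q|^{1/2}\big).
\]
\end{Lemma}

\begin{proof}
Rescale so that the bracket equals one. Then apply the Harnack inequality and the interior $W^{2,p}$ estimate on the unit ball.
\end{proof}

The second fact is a version of Simon's theorem \cite{Si} that is uniform in the potential. Let $\Gamma=\frac1{2\pi}\log|x|$. For $0<\beta\le1$ set
\[
\|W\|_\beta=\|\jp{x}^\beta W\|_{L^1}+\|\jp{x}^\beta W\|_{L^\infty},
\]
and let $Y$ be the space of continuous functions with norm $\sup\jp{x}^{-\beta/2}|\Psi|$. The operator $T_W\Psi=\Gamma\ast(W\Psi)$ has norm at most $C\|W\|_\beta$ on $Y$. Hence
\begin{equation}\label{e:A}
\cA(W)=-\frac1{2\pi}\int W\,(1-T_W)^{-1}1=-\frac1{2\pi}\int W-\frac1{2\pi}\int W\,(\Gamma\ast W)-\cdots
\end{equation}
is a convergent power series when $\|W\|_\beta$ is small. For $0<\omega\le1/4$, define the increasing function $a(\omega)$ by $\omega=4\rme^{-2\gamma_e}\rme^{-2/a(\omega)}$.

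\begin{Lemma}\label{l:simon}
If $\|W\|_\beta$ is small, then $\Lambda(W)>0$ if and only if $\cA(W)>0$. In that case $\Lambda(W)\le\rme^{-c/\|W\|_\beta}$ and $|a(\Lambda(W))-\cA(W)|\le C\Lambda(W)^{\beta/4}$. The constants depend only on $\beta$.
\end{Lemma}

\begin{Lemma}\label{l:slow}
Let $U$ be bounded and let $t\downarrow0$. If $U$ behaves at infinity as $g$ does in Theorem \ref{t:freq}(3), then $\log\Lambda(tU)\sim-\pi/\sqrt{ct}$. If it behaves as in Theorem \ref{t:freq}(4), then $\Lambda(tU)\sim\Lambda_\infty t^{2/(2-m)}$ and $\Lambda_\infty>0$.
\end{Lemma}

Both lemmas are proved in Appendix \ref{s:app}.

\section{Convolution operators and a comparison principle}\label{s:operators}

\subsection{A normal form}
Following \cite{JS,JV}, we precondition the equation so that its linear part becomes the Laplacian. Taking $w$ as the unknown then leaves only one kernel. Let $\cX=\{v:\nabla v,\Delta v\in L^\infty(\R^2)\}$.

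\begin{Lemma}\label{l:normal}
The kernel $\cK$ is radial, $\int\cK=1$, and $\rme^{\eta|x|}\cK\in L^1\cap L^2$ for some $\eta>0$. Moreover, $\cK=\delta_0+\Delta\cR$, where $\delta_0$ is the Dirac mass and $|\cR|+|\nabla\cR|\le C\rme^{-\eta|x|}/|x|$.

If $\|g\|_{\ul}<\infty$, the map $\phi\mapsto w=\cJ\ast\phi$ is a bijection from the solutions with frequency $\omega$ onto the solutions $w\in\cX$ of
\begin{equation}\label{e:N}
\cN(w)+V+\omega=0,\qquad\cN(w):=\Delta w-\cK\ast|\nabla w|^2 .
\end{equation}
Its inverse is $\phi=w+\mathcal B(|\nabla w|^2-\omega-\eps g)$, where the linear operator $\mathcal B$ is bounded for $\|\cdot\|_{\ul}$ and preserves vanishing at infinity. Finally, $\cK\ast g\equiv0$ if and only if $\cJ\ast g\equiv0$.
\end{Lemma}

The proof is in Appendix \ref{s:app}. It follows that $\nu\le C\|\eps g\|_{\ul}$, that $V\to0$ at infinity, and that $V$ inherits any algebraic decay rate of $g$. We will often use the following compactness. A sequence with bounded $\|\nabla w\|_\infty+\|\Delta w\|_\infty$, normalized at one point, has a subsequence converging in $C^1_{\mathrm{loc}}$, and $\cN(w)$ passes to the limit in distributions.

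Given a solution of \eqref{e:N}, we set
\begin{equation}\label{e:uFE}
f=|\nabla w|^2,\qquad u=w-\cR\ast f,\qquad F=\nabla\cR\ast f,\qquad E=|F|^2-2\nabla w\cdot F .
\end{equation}
Then $\nabla w=\nabla u+F$ and $E=|\nabla u|^2-f$. Therefore
\begin{equation}\label{e:schr}
\Delta u=f-V-\omega,\qquad\Delta\Psi=(V+E+\omega)\Psi\quad\text{for }\Psi=\rme^{-u}.
\end{equation}
The correction $E$ to the potential is cubic in $\nabla w$.

\subsection{Positive adjoint solutions}
For a bounded vector field $b$, let $A_bv=\Delta v-\cK\ast(b\cdot\nabla v)$. For $v=w_1-w_2$ we have
\begin{equation}\label{e:diff}
\cN(w_1)-\cN(w_2)=A_{\nabla w_1+\nabla w_2}\,v=A_{2\nabla w_2}\,v-\cK\ast|\nabla v|^2 .
\end{equation}
We study $A_b$ through its adjoint, in the spirit of Evans' adjoint method \cite{Ev}. The main point is that, on a slowly varying positive function, the adjoint acts like a local operator. Let $h(x)=\frac{\delta^2}{2\pi}\rme^{-\delta|x|}$, which has integral one.

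\begin{Proposition}\label{p:adjoint}
There is $\delta\in(0,1)$, depending only on $\cK$, with the following property. Let $\|b\|_\infty\le\delta/2$, let $c$ be measurable with $0<\alpha\le c\le\delta^2$, and let $x_0\in\R^2$. Then there is a function $\mu>0$, with $\int\jp{x}\mu<\infty$, such that
\begin{gather}
\int\mu\,(cv-A_bv)=h\ast v(x_0)\qquad\text{for all }v\in\cX,\label{e:dual}\\
|\mu(y)-\mu(x)|\le C(\delta|x-y|)^\gamma\rme^{C\delta|x-y|}\mu(x),\qquad\tfrac12\mu\le\cK\ast\mu\le\tfrac32\mu .\label{e:slowvar}
\end{gather}
Here $C$ and $\gamma>0$ are absolute constants.
\end{Proposition}

\begin{proof}
Let $\|\tilde b\|_\infty\le\delta$ and $h_0=h(\cdot-x_0)$. We first solve the local equation
\begin{equation}\label{e:FP}
c\mu-\Delta\mu-\operatorname{div}(\tilde b\mu)=h_0 .
\end{equation}
Its adjoint $P=c-\Delta+\tilde b\cdot\nabla$ obeys the maximum principle. So the Dirichlet problems for \eqref{e:FP} on large discs have nonnegative solutions, which increase with the disc. For small $s=s(\alpha)>0$, the function $\xi=\rme^{s\jp{x}}$ satisfies $P\xi\ge\alpha\xi/2$. By duality these solutions satisfy $\int\mu\xi\le(2/\alpha)\int h_0\xi$.

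Their limit $\mu$ is a weak solution of \eqref{e:FP} with the same bound. Using cutoffs, we get $\int\mu Pv=\int h_0v$ for all $v\in\cX$. This identity determines $\mu$ in $L^1$, because $Pv=\varphi$ has a bounded solution $v\in\cX$ for every bounded $\varphi$.

After rescaling by $\delta$, the coefficients of \eqref{e:FP} are bounded by one. Let $B$ be a ball of radius $2/\delta$. The local boundedness and weak Harnack estimates \cite[Theorems 8.17 and 8.18]{GT} give
\[
\sup_B\mu\le C\Big(\inf_B\mu+\delta^{-2}\sup_{4B}h_0\Big),\qquad\delta^2\int_{2B}\mu\le C\inf_B\mu .
\]
Testing \eqref{e:FP} with a cutoff gives $\int_Bh_0\le C\delta^2\int_{2B}\mu$. Since $h_0$ varies by a bounded factor on $4B$, we conclude that $\delta^{-2}\sup_{4B}h_0\le C\inf_B\mu$. Thus $\mu>0$ and $\sup_B\mu\le C\inf_B\mu$.

The H\"older estimate \cite[Theorem 8.24]{GT} and a chain of such balls yield the first bound in \eqref{e:slowvar}. If $\delta$ is small, it implies $|\cK\ast\mu-\mu|\le C\delta^\gamma\mu\le\mu/2$. This is the second bound.

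Consequently, $\tilde b\mapsto b\,(\cK\ast\mu)/\mu$ maps the ball of radius $\delta$ in $L^\infty$ into itself. This map is weak-$*$ continuous. Indeed, if $\tilde b_n$ converges weak-$*$, the bounds above and uniqueness show that $\mu_n$ converges locally uniformly and in $L^1$ to the solution for the limiting drift. The Schauder-Tychonoff theorem provides a fixed point. For it, $\int\mu\,\tilde b\cdot\nabla v=\int\mu\,\cK\ast(b\cdot\nabla v)$, which gives \eqref{e:dual}.
\end{proof}

When $c\equiv\alpha$ we write $\mu_\alpha=\alpha\mu$. Taking $v=1$ shows that $\mu_\alpha$ is a probability density, and
\begin{equation}\label{e:dual2}
\int\mu_\alpha(\alpha v-A_bv)=\alpha\,h\ast v(x_0).
\end{equation}

\begin{Lemma}\label{l:compare}
Let $w_1,w_2\in\cX$ have gradients bounded by $\delta/4$, and set $v=w_1-w_2$. Suppose that $\cN(w_1)-\cN(w_2)\ge-H$ on a nonempty measurable set $D$, where $H\ge0$.
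\begin{enumerate}
\item If $\cN(w_1)-\cN(w_2)\ge\alpha v$ off $D$ for some $\alpha\in(0,\delta^2]$, then $\sup v\le\sup_Dv_++C(1+H)$.
\item If, off $D$, $v$ is bounded above and $\cN(w_1)-\cN(w_2)\ge\tau>0$, then $\sup v\le\sup_Dv+C(1+H)$.
\end{enumerate}
The constant $C$ depends only on $\cK$.
\end{Lemma}

\begin{proof}
For (1), let $c=\delta^2$ on $D$ and $c=\alpha$ off $D$. Let $b=\nabla w_1+\nabla w_2$ and $v_0=\sup_Dv_++H/\delta^2$, which we may assume is finite. By \eqref{e:diff}, $c(v-v_0)-A_b(v-v_0)\le0$ everywhere. So \eqref{e:dual} gives $h\ast v\le v_0$, and $|v-h\ast v|\le C$ finishes the proof. For (2), add a constant so that $\sup_Dv=0$, and apply (1) with $\alpha$ small.
\end{proof}

\section{The nonlocal eikonal equation}\label{s:nonlocal}

From now on a solution means a solution $w\in\cX$ of \eqref{e:N}, with $V\to0$ at infinity, and we use the notation \eqref{e:uFE}. The solutions of small frequency and the barriers below all have gradients at most $C\sqrt{\nu+\omega_0}$. We take $\omega_0$, and then $\eps_0$, so small that $\nu\le\omega_0$ and that these gradients are below $\delta/4$.

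\subsection{A priori estimates}
Let $\rho_\ell$ be a standard mollifier supported in $B_\ell$. Since $\|\nabla\rho_\ell\|_{L^1}+\|\cK\ast\rho_\ell-\rho_\ell\|_{L^1}=\rmO(1/\ell)$, every solution satisfies
\begin{equation}\label{e:mollify}
|\nabla(\rho_\ell\ast w)|^2\le\rho_\ell\ast f=\omega+\rho_\ell\ast V+\rmO(1/\ell).
\end{equation}
Also $|w-\rho_\ell\ast w|=\rmO(\ell)$, and $\rho_\ell\ast V\to0$ uniformly as $\ell\to\infty$. Hence
\begin{equation}\label{e:growth}
\omega\ge0,\qquad\limsup_{|x|\to\infty}|w(x)|/|x|\le\sqrt\omega .
\end{equation}

\begin{Lemma}\label{l:gradient}
If $\omega_0$ is small, every solution with $\nu+\omega\le2\omega_0$ satisfies $\|\nabla w\|_\infty\le C\sqrt{\nu+\omega}$. If in addition $|V|\le\jp{x}^{-1}$, then
\begin{equation}\label{e:localgrad}
|\nabla w|+|F|\le C\big(\sqrt\omega+\jp{x}^{-1/2}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\kappa=\|\nabla w\|_\infty$. If $\kappa\le1$, then $|F|\le C\kappa^2$ and $|E|\le C\kappa^3$. So \eqref{e:schr} and Lemma \ref{l:harnack} give $\kappa\le C\sqrt{\nu+\omega}+C\kappa^{3/2}$. This proves the first claim when $\kappa$ is below a fixed small number $\kappa_1$.

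Suppose there were solutions with $\nu+\omega\to0$ and $\kappa>\kappa_1$. For small $s$, the weight $\rho=\rme^{-s|x-x_0|}$ satisfies $\cK\ast\rho\ge\rho/2$. Testing \eqref{e:N} with it gives
\begin{equation}\label{e:test}
\frac12\int\rho f\le(\nu+\omega)\int\rho+s\int\rho|\nabla w|,\quad\text{and hence}\quad\int\rho f\le C\Big(1+\frac{\nu+\omega}{s^2}\Big).
\end{equation}
Thus $\|\nabla w\|_{\ul}\le C$, and $\|\Delta w\|_\infty\le C(1+\|f\|_{\ul})\le C(1+\kappa)$. The interior estimate $\kappa\le C(t^{-1}\|\nabla w\|_{\ul}+t\|\Delta w\|_\infty)$, with $t$ small, now bounds $\kappa$.

After translating, we obtain in the limit a nonconstant solution with $V=0$ and $\omega=0$. Apply \eqref{e:test} to it and let $s\to0$. The second inequality shows that $\nabla w\in L^2$. The first then gives $\int f=0$, because $s\rho$ tends weakly to zero in $L^2$. This is a contradiction.

For \eqref{e:localgrad}, let $\varrho=\sqrt\omega+\tau+\jp{x}^{-1/2}$ with $\tau>0$, and let $S=\sup|\nabla w|/\varrho<\infty$. Then $|F|\le C\kappa S\varrho$ and $|E|\le C\kappa S^2\varrho^2$. Lemma \ref{l:harnack}, on the ball of radius $\jp{x}/2$ about $x$, gives $S\le C+C\sqrt\kappa\,S$. Since $\kappa$ is small, $S\le C$. Now let $\tau\to0$.
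\end{proof}

We call $\zeta\in H^1(\R^2)$ \emph{tame} if $\zeta>0$ and $|\nabla\log\zeta|\le\eta/4$.

\begin{Lemma}\label{l:sandwich}
Let $w$ be a solution with $\nu+\omega\le2\omega_0$. Let $D$ be a disc or the empty set, and let $W=V+E1_D$. Suppose that
\[
C\sup_{\R^2\setminus D}(|\nabla w|+|F|)\le\theta\le\tfrac12
\]
for a suitable constant $C$. Then $\omega\ge\Lambda(W/(1+\theta))$. If $w$ is a target pattern, then also $\omega\le\Lambda(W/(1-\theta))$. Moreover, for all tame $\zeta$,
\begin{equation}\label{e:cacc}
\int(f+|\nabla u|^2)\zeta^2\le C\int\big(|\nabla\zeta|^2+(|V|+\omega)\zeta^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
For tame $\zeta$ we have $|\nabla\cR|\ast\zeta^2\le C\zeta^2$, so $\int|F|\zeta^2\le C\int f\zeta^2$. Since $f\le2|\nabla u|^2+2|F|^2$ and $F$ is small, it follows that $\int f\zeta^2\le4\int|\nabla u|^2\zeta^2$. Therefore
\begin{equation}\label{e:Esmall}
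\int_{\R^2\setminus D}|E|\zeta^2\le\frac\theta2\int|\zeta\nabla u|^2\le\theta\int|\nabla\zeta+\zeta\nabla u|^2+\theta\int|\nabla\zeta|^2 .
\end{equation}
On the other hand, \eqref{e:schr} gives the ground state identity
\[
\int\big(|\nabla\zeta|^2+(V+E+\omega)\zeta^2\big)=\int|\nabla\zeta+\zeta\nabla u|^2 .
\]
Combining the two,
\[
\int\big((1+\theta)|\nabla\zeta|^2+(W+\omega)\zeta^2\big)\ge(1-\theta)\int|\nabla\zeta+\zeta\nabla u|^2 .
\]
With $D=\emptyset$ and $\theta=1/2$ this proves \eqref{e:cacc}.

If $\Lambda(W/(1+\theta))>0$, the corresponding positive eigenfunction is tame by Lemma \ref{l:harnack}. Using it as $\zeta$ gives $\omega\ge(1+\theta)\Lambda(W/(1+\theta))$.

If $w$ is a target pattern, then $\Psi=\rme^{-u}$ is tame and $\nabla\Psi+\Psi\nabla u=0$. The identity and \eqref{e:Esmall} give $\int((1-\theta)|\nabla\Psi|^2+(W+\omega)\Psi^2)\le0$. This proves the upper bound.
\end{proof}

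\subsection{Existence, uniqueness and proof of the main theorem}
We construct solutions by the vanishing discount method. The discounted problem is solved in Appendix \ref{s:app}.

\begin{Lemma}\label{l:discount}
Let $z$ be smooth, let $\omega\ge0$, and suppose that $\kappa_*^2=\nu+\omega+\|\nabla z\|_\infty^2+\|\Delta z\|_\infty$ is small. For all small $\alpha>0$ there is $w_\alpha\in\cX$ such that
\[
\cN(w_\alpha)+V+\omega=\alpha(w_\alpha-z),\qquad\|\nabla w_\alpha\|_\infty^2+\alpha\|w_\alpha-z\|_\infty\le C\kappa_*^2 .
\]
\end{Lemma}

\begin{Proposition}\label{p:unique}
Let $w$ be a solution that is bounded below, with $\omega>0$ and $\|\nabla w\|_\infty\le\delta/4$. Then $V\not\equiv0$, and $w$ is a target pattern. There is a probability density $\mu>0$, with $\cK\ast\mu\ge\mu/2$, such that every solution $\tilde w$, of any frequency $\tilde\omega$, satisfies
\begin{equation}\label{e:gap}
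\tilde\omega-\omega=\int(\cK\ast\mu)\,|\nabla\tilde w-\nabla w|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Normalize $\inf w=0$, and take $b=2\nabla w$ and $x_0=0$. Since $A_bw=-\cK\ast f-V-\omega$, equation \eqref{e:dual2} gives
\[
\int\mu_\alpha(\alpha w+V+\omega)+\int(\cK\ast\mu_\alpha)f=\alpha\,h\ast w(0).
\]
So $\int\mu_\alpha(V+\omega)\le C\alpha$. In particular $V\not\equiv0$. If $|V|\le\omega/2$ off $B_R$, then $\nu\int_{B_R}\mu_\alpha\ge\omega/2-C\alpha$.

By \eqref{e:slowvar}, the $\mu_\alpha$ are uniformly bounded and equicontinuous. Along a sequence $\alpha\to0$ they converge locally uniformly to an integrable function $\mu\not\equiv0$ that satisfies \eqref{e:slowvar}. Thus $\mu>0$, and we normalize its integral to one.

From \eqref{e:dual2} we get $\int\mu A_bv=0$ for compactly supported $v\in\cX$. For general $v\in\cX$, multiply by a cutoff at scale $R\to\infty$. The gradients and Laplacians of the products stay bounded, so the identity extends by dominated convergence. Taking $v=\tilde w-w$ and using \eqref{e:diff} gives \eqref{e:gap}.

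Now let $0<\lambda'<\sqrt\omega$ and $z=\lambda'\ell(1-\rme^{-\jp{x}/\ell})$ with $\ell\ge1$. Then $\Delta z\ge-\lambda'/\ell$ and $\cK\ast|\nabla z|^2\le\lambda'^2+C(\ell^{-1}+\jp{x}^{-3})$. Hence there is $R$ such that
\[
\cN(z)-\cN(w)\ge(\omega-\lambda'^2)/2\qquad\text{for }|x|\ge R,\ \ell\ge R .
\]
Since $z-w$ is bounded above, Lemma \ref{l:compare}(2) gives $z-w\le C$, uniformly in $\ell$. Letting $\ell\to\infty$ gives $w\ge\lambda'|x|-C$. Together with \eqref{e:growth}, this shows that $w/|x|\to\sqrt\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma \ref{l:discount} with $z=0$ and $\omega=0$. Along a sequence $\alpha\to0$,
\[
w_\alpha-w_\alpha(0)\to w,\qquad-\alpha w_\alpha(0)\to\omega_*,\qquad-\alpha\inf w_\alpha\to\omega_1\ge\omega_* .
\]
The limit $w$ is a solution with frequency $\omega_*\le C\nu<\omega_0$. By \eqref{e:growth}, $\omega_*\ge0$, and if $\omega_*=0$ it is the least frequency.

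Suppose $\omega_*>0$, and choose $x_\alpha$ with $w_\alpha(x_\alpha)\le\inf w_\alpha+1$. If $|x_\alpha|\to\infty$ along a subsequence, then $w_\alpha(x_\alpha+\cdot)-w_\alpha(x_\alpha)$ subconverges to a solution with $V=0$ and frequency $\omega_1>0$ that is bounded below. This contradicts Proposition \ref{p:unique}. So the $x_\alpha$ are bounded, and $w$ is bounded below. By Proposition \ref{p:unique}, $w$ is a target pattern, $\omega_*$ is the least frequency, and every solution with frequency $\omega_*$ differs from $w$ by a constant.

Conversely, consider a solution with frequency $\omega\in(0,\omega_0]$ that is bounded below, for instance a target pattern. It has small gradient by Lemma \ref{l:gradient}. By \eqref{e:gap} its frequency is the least one, so $\omega=\omega_*$. This proves (1) and (2).

Part (3) is Lemma \ref{l:sandwich} with $D=\emptyset$. The upper bound is trivial when $\omega_*=0$.

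If $\omega_*=0$ for both signs, then (3) shows that both operators $-\Delta\pm V/(1+\theta)$ are nonnegative. In two dimensions this forces $V\equiv0$, by a theorem of Damanik, Killip and Simon \cite{DKS}. So $\eps\cJ\ast g\equiv0$ by Lemma \ref{l:normal}, which proves (4).
\end{proof}

\subsection{The far field}
In this subsection $V=\rmO(|x|^{-m})$, and constants may depend on $V$ and on the solution. We begin with a Liouville theorem.

\begin{Lemma}\label{l:liouville}
Let $w$ solve \eqref{e:N} with $V=0$ and $\|\nabla w\|_\infty\le\delta/4$. If $w=p\cdot x+\rmo(|x|)$ with $|p|^2=\omega$, then $\nabla w\equiv p$.
\end{Lemma}

\begin{proof}
Let $v=w-p\cdot x$ and $b=2\nabla w$, and fix $x_0$. By \eqref{e:diff}, $A_bv=-\cK\ast|\nabla v|^2$. Applying \eqref{e:dual2} to $\jp{x}$ gives $\alpha\int\jp{x}\mu_\alpha\le C$. Hence $\alpha\int|v|\mu_\alpha\to0$ as $\alpha\to0$. Applying \eqref{e:dual2} to $v$ then gives $\int\mu_\alpha|\nabla v|^2\to0$.

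By Schauder estimates $\partial_iv\in\cX$, and differentiating \eqref{e:N} gives $A_b\partial_iv=0$. So $h\ast\partial_iv(x_0)=\int\mu_\alpha\partial_iv\to0$. Thus $h\ast\partial_iv\equiv0$. Since $\widehat h>0$ and $\partial_iv$ is bounded, Wiener's Tauberian theorem gives $\partial_iv=0$.
\end{proof}

\begin{Proposition}\label{p:wavenumber}
If $m>0$ and $\omega_*=\lambda^2>0$, the target pattern satisfies $\nabla w-\lambda\hat x\to0$.
\end{Proposition}

\begin{proof}
Let $r=|x|$ be large, let $t\le r/50$ be large, and put $\epsilon(t)=t^{-1/2}+r^{-m}$. For $y,y'\in B_{r/4}(x)$ with $|y-y'|\le9t$, equation \eqref{e:mollify} with $\ell=\sqrt t$ gives
\begin{equation}\label{e:upper}
w(y)-w(y')\le\lambda|y-y'|+Ct\epsilon(t).
\end{equation}

We claim that for each $y\in B_{r/4}(x)$ there is $y'$ with
\begin{equation}\label{e:lower}
t\le|y-y'|\le3t,\qquad w(y)-w(y')\ge\lambda|y-y'|-Ct\epsilon(t).
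\end{equation}
Let $\psi$ be smooth and convex, with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,\infty)$. With $d$ the distance from $y$, put
\[
z=-\lambda'\sqrt{d^2+t}-\|\nabla w\|_\infty\,\psi(d-2t),\qquad\lambda'=\lambda-C_1\epsilon(t).
\]
On $B_t(y)$ we have $\cN(z)-\cN(w)\ge\lambda^2-\lambda'^2-C\epsilon(t)$, which is positive if $C_1$ is large. Apply Lemma \ref{l:compare}(2) with $D=\{d\ge t\}$. The function $z-w$ is nonincreasing along rays for $d\ge2t+1$. So its supremum over $D$ is attained at a point $y'$ with $t\le d\le3t$, and $(z-w)(y)\le(z-w)(y')+C$. This gives \eqref{e:lower}.

Now fix a large $t$. Set $t_j=2^jt$ for $0\le j\le n$, where $r/100<t_n\le r/50$. Starting at $x_0=x$, choose $x_{j+1}$ from $x_j$ by \eqref{e:lower} at scale $t_j$. All these points lie in $B_{r/4}(x)$. Write $x_j-x_{j+1}=d_je_j$ with $|e_j|=1$. Adding two consecutive steps and using \eqref{e:upper}, we find
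\[
d_j+d_{j+1}-|d_je_j+d_{j+1}e_{j+1}|\le Ct_j\epsilon(t_j),\qquad\text{so}\qquad|e_j-e_{j+1}|\le C\epsilon(t_j)^{1/2}.
\]
Adding all the steps and using $w(y)=\lambda|y|+\rmo(|y|)$, we find
\[
\sum_jd_j-\rmo(r)\le|x|-|x_{n+1}|\le\sum_jd_j\,e_j\cdot\hat x .
\]
So $e_n=\hat x+\rmo(1)$ as $r\to\infty$. Since $n=\rmO(\log r)$, it follows that $|e_0-\hat x|\le Ct^{-1/4}+\rmo(1)$. Together with \eqref{e:upper} and \eqref{e:lower}, this yields
\[
w(x)-w(x-t\hat x)\ge\lambda t-Ct^{3/4}-\rmo(1).
\]

Let $\tilde w$ be a limit of $w(x+\cdot)-w(x)$ along a sequence with $|x|\to\infty$ and $\hat x\to e$. It solves \eqref{e:N} with $V=0$. By the last inequality and \eqref{e:upper}, every limit $w_\infty$ of $\tilde w(R\,\cdot)/R$, as $R\to\infty$, has $e\cdot\nabla w_\infty\ge\lambda$ and $|\nabla w_\infty|\le\lambda$. Hence $\tilde w(y)=\lambda e\cdot y+\rmo(|y|)$. Lemma \ref{l:liouville} gives $\nabla\tilde w\equiv\lambda e$, and the proposition follows.
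\end{proof}

For $m>1$ we use radial barriers. Fix $1<m'<\min(m,2)$ and a smooth cutoff $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $k=\pm\lambda$ and a function $s(r)$, define the radial function $z_s$ by
\[
z_s(0)=0,\qquad z_s'(r)=\chi(\lambda r)\Big(k\big(1-s(r)\big)+\frac1{2r}\Big).
\]
In particular $z_0=kr+\frac12\log r+\rmO(1)$. We take
\[
s=\pm(r^{-m'}+\tau),\quad0<\tau\le1,\qquad\text{or}\qquad s=\pm\big(r^{-m'}+(1+r/\ell)^{-2}\big),\quad\ell\ge1 .
\]
On the support of $\chi(\lambda r)$ we then have $|s|\le3/2$, and $|s'|\le C|s(r)|/r$ on $[r/2,2r]$.

The terms of order $1/r$ cancel in $z_s''+z_s'/r-z_s'^2$. Replacing $z_s'^2$ by $\cK\ast z_s'^2$ costs $\rmO(r^{-2}+|s|/r)$. Hence $\cN(z_s)+\lambda^2=\lambda^2s(2-s)+\rmO(r^{-2}+|s|/r)$. So there is $R$, independent of $\tau$ and $\ell$, such that
\begin{equation}\label{e:barrier}
\pm\big(\cN(z_s)+V+\lambda^2\big)\ge\lambda^2|s|/4\qquad\text{for }r\ge R .
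\end{equation}

\begin{proof}[Proof of Theorem \ref{t:far}]
The first claim in (1) is Proposition \ref{p:wavenumber}. Let $m>1$, $k=\lambda$ and $s=\pm(r^{-m'}+\tau)$. Since $w/|x|\to\lambda$, the function $\pm(z_s-w)$ is bounded above. By \eqref{e:barrier} and Lemma \ref{l:compare}(2) with $D=B_R$, the upper bound is independent of $\tau$. Let $\tau\to0$. Since $r^{-m'}$ is integrable at infinity, $w-z_0$ is bounded. Finally $z_0=-\log K_0(\lambda r)+\rmO(1)$, which proves (1).

For (2), let $k=-\lambda$. Take $w_\alpha$ from Lemma \ref{l:discount} with $z=z_0$ and $\omega=\lambda^2$; here $\kappa_*^2\le C(\nu+\lambda^2)$. For $s=\pm(r^{-m'}+(1+r/\ell)^{-2})$, set
\[
Z^\pm_\ell=z_0\mp\lambda\int_r^\infty\chi(\lambda t)|s(t)|\,dt=z_s+Z_\ell^\pm(0).
\]
Then $Z_\ell^+\le z_0\le Z_\ell^-$. By \eqref{e:barrier}, off $B_R$ we have
\[
\pm\big(\cN(Z_\ell^\pm)-\cN(w_\alpha)\big)\ge\pm\alpha(z_0-w_\alpha)\ge\pm\alpha(Z^\pm_\ell-w_\alpha).
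\]
Lemma \ref{l:compare}(1) and the gradient bounds give, uniformly in $\alpha$ and $\ell$,
\begin{equation}\label{e:sinkbound}
\pm(Z_\ell^\pm-w_\alpha)\le|Z_\ell^\pm(0)-w_\alpha(0)|+C .
\end{equation}

We claim that $w_\alpha(0)$ stays bounded as $\alpha\to0$. If instead $w_\alpha(0)\to\mp\infty$ along a sequence, choose $\ell\to\infty$ so that $Z^\pm_\ell(0)=w_\alpha(0)$. Then $w_\alpha-w_\alpha(0)$ subconverges to a solution $w$ whose frequency $\omega'=\lambda^2-\lim\alpha w_\alpha(0)$ satisfies $\pm(\omega'-\lambda^2)\ge0$. By \eqref{e:sinkbound}, $\pm(z_s-w)\le C$ for $s=\pm(r^{-m'}+1)$. There are two cases.
\begin{itemize}
\item With the upper sign, $z_s\ge0$, so $w$ is bounded below. Proposition \ref{p:unique} gives $\omega'=\omega_*<\lambda^2$, a contradiction.
\item With the lower sign, $w\le-2\lambda r+\rmo(r)$ while $\omega'\le\lambda^2$. This contradicts \eqref{e:growth}.
\end{itemize}

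Now \eqref{e:sinkbound} with $\ell=1$ bounds $w_\alpha-z_0$ uniformly. A limit $w$ is a solution with frequency $\lambda^2$ and $w-z_0$ bounded. Every limit of its translates, along $|x|\to\infty$ with $\hat x\to e$, differs from $-\lambda e\cdot y$ by a bounded function. Lemma \ref{l:liouville} then gives $\nabla w+\lambda\hat x\to0$.
\end{proof}

\subsection{The frequency}
Parts (3) and (4) of Theorem \ref{t:freq} follow from \eqref{e:sandwich} and Lemma \ref{l:slow}, since $U$ is bounded and has the same leading behavior as $g$ at infinity.

For the rest of this subsection, let $g\in L^2_\sigma$ with $\sigma>1$. Then $U\in L^2_\sigma$ and $U=\rmO(\jp{x}^{-\sigma})$, so $\|U\|_\beta<\infty$ for small $\beta>0$. Also $\int U=2\pi M$. Since $\widehat\cK$ is analytic, $U\not\equiv0$. By \eqref{e:A},
\[
\cA(tU)=-Mt+a_2t^2+\rmO(t^3).
\]
If $M=0$, then $a_2=\frac1{2\pi}\int|\nabla\Gamma\ast U|^2>0$. So \eqref{e:sandwich} and Lemma \ref{l:simon} show that, for small $\eps$,
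\[
\omega_*=0\quad\text{if }M>0,\qquad\quad0<\omega_*\le\rme^{-2c/\eps}\quad\text{if }M\le0,
\]
for some $c>0$.

Let $w$ be a solution with frequency $\omega_*$. We apply \eqref{e:cacc} to $\zeta=K_0(s\jp{x})/K_0(s)$. For small $s$ this function is tame, because $K_1/K_0$ is decreasing, and $\int(|\nabla\zeta|^2+s^2\zeta^2)\le C/K_0(s)$. Taking $s=\rme^{-c/\eps}$ gives, for every $N$ and all small $\eps$,
\begin{equation}\label{e:energy}
\int_{|x|\le\eps^{-N}}(f+|\nabla u|^2)\le C\eps .
\end{equation}
If $\omega_*=0$ we may let $s\to0$, and the same bound holds over $\R^2$.

\begin{proof}[Proof of Theorem \ref{t:freq}(2)]
We have $\|F\|_{L^1}+\|F\|_{L^\infty}\le C\eps$. By Lemma \ref{l:gradient}, $|\nabla w|+|F|\le C\min(\sqrt\eps,\jp{x}^{-1/2})$. Hence $\|E\|_\beta\le C\eps^{5/4}$ for $\beta\le1/4$. So $W=V+E$ satisfies $\cA(W)=-\eps M+\rmO(\eps^{5/4})<0$.

The Poincar\'e inequality on dyadic balls, together with $\|\nabla u\|_{L^2}+\|\nabla u\|_{L^\infty}\le C\sqrt\eps$, gives $|u(x)-u(0)|\le C\sqrt\eps\log(2+|x|)$. Thus $\Psi=\rme^{-u}\in Y$. By \eqref{e:schr}, $\Psi-T_W\Psi$ is harmonic. It is also sublinear, so it equals a constant $\Psi_0$. Then $\Psi=\Psi_0(1-T_W)^{-1}1$, and evaluating at the origin shows that $\Psi_0>0$. Consequently
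\[
\Psi=\Psi_0+\Gamma\ast(W\Psi)=\Psi_0\big(1-\cA(W)\log|x|\big)+\rmo(1).
\]
Since $w-u=\cR\ast f\to0$, the claim follows.
\end{proof}

Now let $M\le0$. We expand the correction $E$ on discs whose radius is a power of $1/\eps$. Let
\[
\mathscr F=\bigcap_{1<q\le\infty}L^q,\qquad\mathscr P=\bigcap_{2<p\le\infty}L^p .
\]
A product of two elements of $\mathscr P$ lies in $\mathscr F$. By the Hardy-Littlewood-Sobolev and H\"older inequalities, convolution with $\nabla\Gamma$ maps $\mathscr F$ to $\mathscr P$. So the recursion
\[
P_1=-\nabla\Gamma\ast U,\qquad f_j=\sum_{i=1}^{j-1}P_i\cdot P_{j-i},\qquad P_j=(\nabla\Gamma+\nabla\cR)\ast f_j\quad(j\ge2)
\]
defines $P_j\in\mathscr P$ and $f_j\in\mathscr F$. Each of these functions decays at some algebraic rate. This follows by induction from
\begin{equation}\label{e:potential}
|\nabla\Gamma\ast\varphi(x)|\le Ct\sup_{B_t(x)}|\varphi|+Ct^{-1/3}\|\varphi\|_{L^{3/2}},
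\end{equation}
with $t$ a small power of $\jp{x}$.

Let $E_j$, $j\ge3$, be the coefficient of $\eps^j$ in the formal series obtained from $|F|^2-2\nabla w\cdot F$ by inserting $\nabla w=\sum\eps^iP_i$ and $F=\sum\eps^i\nabla\cR\ast f_i$. Each $E_j$ decays algebraically and, by H\"older's inequality, lies in $L^{3/4}$. Hence $\|E_j\|_\beta<\infty$ for small $\beta>0$.

\begin{Lemma}\label{l:expand}
For all $n$ and $N$, the difference $E-\sum_{j=3}^n\eps^jE_j$ is $\rmO(\eps^{n+1})$ in $L^1\cap L^\infty$ of the disc $|x|\le\eps^{-N}$.
\end{Lemma}

\begin{proof}
Write $\rmO_{\mathscr F}(\eps^n)$ for a function that is $\rmO(\eps^n)$ in $L^q(|x|\le\eps^{-N})$ for every $N$ and every $1<q\le\infty$. Define $\rmO_{\mathscr P}$ in the same way. We prove by induction that
\begin{equation}\label{e:induct}
f=\sum_{j=2}^n\eps^jf_j+\rmO_{\mathscr F}(\eps^{n+1}),\qquad\nabla w=\sum_{j=1}^n\eps^jP_j+\rmO_{\mathscr P}(\eps^{n+1}).
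\end{equation}
For $n=0$ the first statement follows from \eqref{e:energy} and Lemma \ref{l:gradient}. The second statement for $n$ gives the first for $n+1$, by squaring. It remains to show that the first implies the second.

Let $R=\eps^{-N'}$. By \eqref{e:schr}, the vector field $\nabla u-\nabla\Gamma\ast((f-V-\omega_*)1_{B_R})$ is harmonic in $B_R$. By \eqref{e:energy}, the mean of its modulus over $B_R$ is $\rmO(1/R)$. Since $\omega_*$ is exponentially small,
\[
\nabla u=\nabla\Gamma\ast\big((f-V)1_{B_R}\big)+\rmO(1/R)\qquad\text{on }B_{R/2}.
\]
Insert the expansion of $f$. Its remainder contributes $\rmO(\eps^{n+1})$ in each $L^p$, $p>2$. By \eqref{e:potential}, removing the cutoff from $U$ and the $f_j$ costs $\rmO(R^{-1/3})$ on $B_{R/2}$. For $N'$ large, this is negligible in $L^p(|x|\le\eps^{-N})$.

Since $\nabla\cR$ decays exponentially, we also have $F=\sum_{j=2}^n\eps^j\nabla\cR\ast f_j+\rmO_{\mathscr F}(\eps^{n+1})$. Adding the two expansions proves \eqref{e:induct}. The lemma now follows from the expansions of $\nabla w$ and $F$ and H\"older's inequality.
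\end{proof}

\begin{proof}[Proof of Theorem \ref{t:freq}(1)]
Fix $n\ge3$, and let $W_n=\eps U+\sum_{j=3}^n\eps^jE_j$. Choose $\beta_0\le1$ such that $U,E_3,\dots,E_n$ have finite $\|\cdot\|_{\beta_0}$ norms. Then choose $N$ with $N\beta_0\ge2(n+1)$, and $\beta\le\beta_0/2$ with $N\beta\le1/2$.

Let $D=\{|x|\le\eps^{-N}\}$ and $W=V+E1_D$. By Lemma \ref{l:expand} and these choices, $\|W-W_n\|_\beta=\rmO(\eps^{n+1/2})$. By \eqref{e:localgrad}, Lemma \ref{l:sandwich} applies with $\theta=\rmO(\eps^{n+1})$. Thus
\[
\Lambda\Big(\frac W{1+\theta}\Big)\le\omega_*\le\Lambda\Big(\frac W{1-\theta}\Big),\qquad\cA\Big(\frac W{1\pm\theta}\Big)=\cA(W_n)+\rmO(\eps^{n+1/2})>0 .
\]
Lemma \ref{l:simon} gives $a(\omega_*)=\cA(W_n)+\rmO(\eps^{n+1/2})$.

The function $\cA(W_n)$ is analytic in $\eps$, and its first two Taylor coefficients are $-M$ and $a_2$. Since $n$ is arbitrary, we obtain the full expansion. The formulas for $M<0$ and $M=0$ follow by expanding $2/a$.
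\end{proof}

\subsection{Large inhomogeneities}

\begin{proof}[Proof of Proposition \ref{p:large}]
These kernels satisfy our hypotheses, and $\cK=(1-\Delta)^{-2}$. Choose a smooth radial $v$ with $v''(0)>0$ and $v'>0$ for $r>0$, such that
\[
v'=(\lambda_2-\lambda_1)\Big(1+\frac1{8\lambda_1\lambda_2r^2}\Big)\ \text{ for large }r,\qquad(1-\Delta)^2\Delta v(0)=\lambda_1^2-\lambda_2^2 .
\]
The last condition is met by adjusting the Taylor coefficient of $r^6$ in a small neighborhood of the origin.

The smooth radial function $q=(1-\Delta)^2\Delta v+\lambda_2^2-\lambda_1^2$ vanishes at the origin. So $q/v'$ is a smooth odd function of $r$. Define smooth radial functions $w_1$, $w_2=w_1+v$ and $g$ by
\[
w_1'=\frac12\Big(\frac q{v'}-v'\Big),\qquad g=w_1'^2-\lambda_1^2-(1-\Delta)^2\Delta w_1 .
\]
Then $\cN(w_1)+\cK\ast g+\lambda_1^2=0$. Since $w_2'^2-w_1'^2=q$, we also have $\cN(w_2)-\cN(w_1)=\Delta v-\cK\ast q=\lambda_1^2-\lambda_2^2$. So $w_2$ is a solution with frequency $\lambda_2^2$.

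For large $r$, each $w_i'$ is a rational function of $r$, and
\[
w_i'=\lambda_i+\frac1{2r}-\frac1{8\lambda_ir^2}+\rmO(r^{-3}).
\]
Thus both solutions are target patterns, and $g=\rmO(r^{-3})$.
\end{proof}

\section{Discussion}\label{s:discuss}

For weak inhomogeneities, the nonlocal model selects its frequency in the same way as the local one. Up to a small change in the coupling constant, the nonlocality only replaces $g$ by $\cK\ast g$. This replacement preserves the mass, and hence the exponent found in \cite{JV}, but it changes the prefactor. For the simulations in \cite{JV}, where $\cL=\Delta(1-\Delta)^{-1}$ and $\cJ=(1-\Delta)^{-1}$, the kernel $\cK$ is the Dirac mass. In that example the stationary problem for $w$ is exactly the local one.

Several questions are not settled here.
\begin{enumerate}
\item Proposition \ref{p:large} disproves uniqueness for strong inhomogeneities. We do not know whether existence persists for them.
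\item We have not studied stability, or convergence to the target pattern from flat initial data. Our comparison principle concerns the stationary equation only. We have also not addressed differentiability of the branch in $\eps$.
\item The reduction to a single exponentially localized kernel uses radial symmetry of $\cL$ and $\cJ$. Anisotropic coupling would need a different argument.
\end{enumerate}

\appendix

\section{Proofs of auxiliary results}\label{s:app}

\subsection{Weakly bound states}

\begin{proof}[Proof of Lemma \ref{l:simon}]
We use Simon's splitting of the resolvent \cite{Si}. For $0<\lambda\le1/2$, let $\ell=1/a(\lambda^2)=\log(2/\lambda)-\gamma_e$ and $G_\lambda=K_0(\lambda|x|)/2\pi$. For all $x\ne0$,
\[
|\ell/2\pi-G_\lambda-\Gamma|\le C(\lambda|x|)^{\beta/2}.
\]
Hence $T^\lambda\Psi=(\ell/2\pi-G_\lambda)\ast(W\Psi)$ satisfies $\|T^\lambda-T_W\|\le C\lambda^{\beta/2}\|W\|_\beta$ on $Y$. Define $\cA^\lambda$ by \eqref{e:A} with $T^\lambda$ in place of $T_W$. It is continuous in $\lambda$, and $|\cA^\lambda-\cA(W)|\le C\lambda^{\beta/2}\|W\|_\beta$.

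The eigenfunctions with eigenvalue $-\lambda^2$ are the nonzero solutions in $Y$ of
\[
\Psi=-G_\lambda\ast(W\Psi)=T^\lambda\Psi-\frac\ell{2\pi}\int W\Psi .
\]
They are multiples of $(1-T^\lambda)^{-1}1$, and they exist exactly when $\ell\cA^\lambda=1$.

If $\Lambda(W)=\lambda^2>0$, then $\lambda\le1/2$ and $a(\lambda^2)=\cA^\lambda$. Since $\lambda^{\beta/2}\le Ca(\lambda^2)$, we get $|a(\lambda^2)-\cA(W)|\le a(\lambda^2)/2$. So $\cA(W)>0$, $a(\lambda^2)\le C\|W\|_\beta$, and the stated bounds follow. Conversely, if $\cA(W)>0$, then $\ell\cA^\lambda\to\infty$ as $\lambda\to0$, while $\ell\cA^\lambda<1$ at $\lambda=1/2$. So there is a negative eigenvalue.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:slow}]
Let $m<2$ and $s=t^{1/(2-m)}$. By scaling, $\Lambda(tU)=s^2\Lambda(U_s)$ with $U_s=s^{-m}U(\cdot/s)$. We have $|U_s|\le C|x|^{-m}$. As $s\to0$, the function $U_s$ converges to $|x|^{-m}g_\infty(\hat x)$ uniformly off $B_1$, and in $L^q(B_1)$ for $1<q<2/m$. So the quadratic forms converge in norm on $H^1$, and $\Lambda(U_s)\to\Lambda_\infty$. Large dilates of a bump supported in a cone where $g_\infty<0$ show that $\Lambda_\infty>0$.

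Let $m=2$, $T_0=\pi/(2\sqrt{ct})$ and $0<\tau<1$. For $T=(1+\tau)T_0$, take $\zeta=\cos(\pi\log_+|x|/2T)$ on $|x|\le\rme^T$, and zero elsewhere. Then
\[
\int\big(|\nabla\zeta|^2+tU\zeta^2\big)=\frac{\pi^3}{4T}\big(1-(1+\tau)^2+\rmo(1)\big),\qquad\int\zeta^2\le\pi\rme^{2T}.
\]
So $\Lambda(tU)\ge c_\tau T^{-1}\rme^{-2T}$ with $c_\tau>0$.

For $T=(1-\tau)T_0$, let $\zeta\in H^1_0(|x|<\rme^T)$. One dimensional inequalities in the variable $\log|x|$ give
\[
\int_{|x|>1}\frac{\zeta^2}{|x|^2}\le\frac{4T^2}{\pi^2}\int|\nabla\zeta|^2,\qquad\int_{B_R}\zeta^2\le C_RT\int|\nabla\zeta|^2 .
\]
Since $tT\to0$, the form of $-\Delta+tU$ is nonnegative on this disc for small $t$. Now use a quadratic partition of unity with transition region $\rme^{T-1}<|x|<\rme^T$. Both the localization error and the outer potential are $\rmO(\rme^{-2T})$, so $\Lambda(tU)\le C\rme^{-2T}$. Since $\tau$ is arbitrary, $\log\Lambda(tU)\sim-2T_0$.
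\end{proof}

\subsection{The normal form}

\begin{proof}[Proof of Lemma \ref{l:normal}]
Write $k^2=k\cdot k$. Near the origin, $L$ and $\widehat\cJ$ are analytic functions of $k^2$. Away from the origin, Cauchy's estimates show that $|L|$ is bounded below on a thin tube. So the symbols
\[
M_1=\frac{-k^2}{(1+k^2)L},\qquad M_2=\frac L{-k^2},\qquad\mathcal B=\frac{1-\widehat\cJ}{L}
\]
are bounded and analytic on a tube $|\mathrm{Im}\,k|<3\eta$.

By Plancherel's theorem on shifted contours, the operator $T$ with any such symbol satisfies
\[
\|1_{B_1(x)}T1_{B_1(y)}\|_{L^2\to L^2}\le C\rme^{-2\eta|x-y|}.
\]
It therefore acts on every $L^2_{-N}$, is bounded for $\|\cdot\|_{\ul}$, and preserves vanishing at infinity. Composition corresponds to multiplication of symbols.

Since $\cK=M_1(1-\Delta)\cJ$, we get $\rme^{\eta|x|}\cK\in L^1\cap L^2$ and $\int\cK=1$. Also $\cJ=M_2\cK$, which proves the last claim of the lemma. Let $\cR=\Gamma\ast\cK-\Gamma$. By Newton's theorem, $\cR$ tends to zero at infinity and
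\[
\nabla\cR(x)=-\frac{x}{2\pi|x|^2}\int_{|y|>|x|}\cK(y)\,dy .
\]
This gives the bounds on $\cR$.

Put $S=|\nabla w|^2-\omega-\eps g$. If $\phi$ is a solution, then $\cL\ast\phi=S$. Applying $\cK$ gives $\Delta w=\cK\ast S$, which is \eqref{e:N}. Applying $\mathcal B$ gives $\phi-w=\mathcal BS$.

Conversely, if $w\in\cX$ solves \eqref{e:N}, then $\cL\ast w=M_2\Delta w=\cJ\ast S$. So $\phi=w+\mathcal BS$ satisfies $\cL\ast\phi=S$ and $\cJ\ast\phi=\cJ\ast w+\mathcal B(\cL\ast w)=w$.
\end{proof}

\subsection{The discounted problem}

\begin{proof}[Proof of Lemma \ref{l:discount}]
Let $\kappa=C_1\kappa_*$, with $C_1$ chosen below. For $f\in L^\infty$ with $0\le f\le\kappa^2$, put $F=\nabla\cR\ast f$ and consider the local equation
\begin{equation}\label{e:frozen}
\Delta u-|\nabla u+F|^2+V+\omega=\alpha(u+\cR\ast f-z).
\end{equation}
Let $H=C(\kappa_*^2+\kappa^4+\alpha\kappa^2)$, with $C$ large. Then $z+H/\alpha$ is a supersolution and $z-H/\alpha$ is a subsolution. In terms of $\Psi=\rme^{-u}$, the equation is semilinear:
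\[
\Delta\Psi-2F\cdot\nabla\Psi=\big(V+\omega-|F|^2-\alpha(u+\cR\ast f-z)\big)\Psi .
\]
Monotone iteration on large discs, followed by a limit, gives a solution with $\alpha|u-z|\le H$. By Lemma \ref{l:harnack},
\[
\|\nabla u+F\|_\infty\le C(\kappa_*+\kappa^2+\sqrt\alpha\,\kappa).
\]
This is at most $\kappa$ if we first take $C_1$ large, and then $\kappa_*$ and $\alpha$ small. The solution is unique. Indeed, the difference $v$ of two such solutions is bounded and solves $\Delta v-b\cdot\nabla v=\alpha v$ with $b$ bounded.

Thus $f\mapsto|\nabla u+F|^2$ maps the convex, weak-$*$ compact set $\{0\le f\le\kappa^2\}$ into itself. If $f_n$ converges weak-$*$, then $\cR\ast f_n$ and $\nabla\cR\ast f_n$ converge locally uniformly. By compactness and uniqueness, $u_n$ converges in $C^1_{\mathrm{loc}}$. So the map is continuous, and it has a fixed point by the Schauder-Tychonoff theorem.

For this fixed point, $w_\alpha=u+\cR\ast f$ satisfies $|\nabla w_\alpha|^2=f$ and $\Delta w_\alpha=\Delta u+\cK\ast f-f$. So \eqref{e:frozen} is the required equation, and the bounds above give the stated estimates.
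\end{proof}

\end{document}
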